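\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tu}{\widetilde u}
\newcommand{\tf}{\widetilde f}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Clamped Plates under Compression]{The Faber--Krahn Inequality\\ for Clamped Plates under Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15, 35J40; Secondary 49Q10, 74K20.}
\keywords{Clamped plate, compression, buckling load, isoperimetric inequality}

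\begin{abstract}
We study the lowest eigenvalue $\Gamma(\Omega,\sigma)$ of $\Delta^2+\sigma\Delta$ with clamped boundary conditions on an arbitrary open set $\Omega\subset\bbR^2$ of finite area. We prove that the disk is its unique minimizer at fixed area for every compression $\sigma$ between zero and the buckling load of the disk. This was known for small $\sigma$, by work of Ashbaugh, Benguria, and Mahadevan, and at the two endpoints, where it reduces to the conjectures of Rayleigh and of P\'olya and Szeg\H{o}. The full range was predicted numerically by Antunes, Buoso, and Freitas. The result follows from a sharp comparison with the first Dirichlet eigenvalue of $\Omega$, which also gives a stability estimate.

We also show that the disk remains the unique minimizer on an interval of compressions beyond its buckling load.
\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

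Let $\Omega\subset\bbR^2$ be a nonempty open set of finite area $|\Omega|$, let $\sigma\ge0$, and denote by
\begin{equation}\label{1.1}
\Gamma(\Omega,\sigma):=\min_{0\ne\psi\in H^2_0(\Omega)}
\frac{\|\Delta\psi\|^2-\sigma\|\nabla\psi\|^2}{\|\psi\|^2}
\end{equation}
the lowest eigenvalue of the problem
\begin{equation}\label{1.2}
\Delta^2\psi+\sigma\Delta\psi=\Gamma\psi\ \text{ in }\Omega,\qquad \psi\in H^2_0(\Omega).
\end{equation}
This problem governs the vibrations of a clamped plate that is uniformly compressed in its plane. The function $\sigma\mapsto\Gamma(\Omega,\sigma)$ is concave and decreasing, and it vanishes at the buckling load
\[
\Lambda(\Omega):=\min_{0\ne\psi\in H^2_0(\Omega)}\|\Delta\psi\|^2/\|\nabla\psi\|^2 .
\]
With $\Omega^*$ a disk of the same area as $\Omega$, we ask for which $\sigma$ one has
\begin{equation}\label{1.3}
\Gamma(\Omega,\sigma)\ge\Gamma(\Omega^*,\sigma).
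\end{equation}

For $\sigma=0$, inequality \eqref{1.3} was conjectured by Rayleigh in 1877. The main obstacle is that first eigenfunctions may change sign. Building on work of Talenti \cite{Ta81}, Nadirashvili \cite{Na95} proved the conjecture; see also Ashbaugh and Benguria \cite{AB95} and the recent simplification by Bucur and Laugesen \cite{BL26}. For $\sigma=\Lambda(\Omega^*)$, inequality \eqref{1.3} says that $\Lambda(\Omega)\ge\Lambda(\Omega^*)$, as conjectured by P\'olya and Szeg\H{o} \cite{PS51} in 1951. Tang and Zhang recently announced a proof (we rely on the account in \cite{DSZ26a}), and Dai, Sun, and Zhang \cite{DSZ26a} gave a proof in dimensions $2$ through $47$.

These two cases do not imply the intermediate ones. By concavity they place the graph of $\Gamma(\Omega,\cdot)$ above a chord of the graph of $\Gamma(\Omega^*,\cdot)$, but the latter graph also lies above this chord. Ashbaugh, Benguria, and Mahadevan \cite{ABM} established \eqref{1.3} for sufficiently small $\sigma>0$. Antunes, Buoso, and Freitas \cite{ABF19} found numerically that the disk ceases to be optimal under large compression. They conjectured that it is optimal up to a threshold, which their computations indicated to be at least the buckling load. The related static problem, maximizing the compliance of a compressed plate, was solved for small $\sigma$ in \cite{ABLL25}, and for all $\sigma$ below the buckling load, with computer assistance, in the preprint \cite{SV26}.

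The purpose of this paper is to prove \eqref{1.3} in the whole range in which the circular plate is stable, and somewhat beyond. We write $\lambda(\Omega)$ for the first eigenvalue of the Dirichlet Laplacian on $\Omega$.

\begin{theorem}\label{t1.1}
Let $\Omega\subset\bbR^2$ be a nonempty open set of finite area.
\begin{enumerate}
\item[$(i)$] If $0\le\sigma\le\Lambda(\Omega^*)$, then \eqref{1.3} holds, with equality if and only if $\Omega$ is a disk.
\item[$(ii)$] More precisely, if $D$ is any disk with $\lambda(D)\le\lambda(\Omega)$, and $0\le\sigma\le\Lambda(D)$, then
\begin{equation}\label{1.4}
\Gamma(\Omega,\sigma)\ge\Gamma(D,\sigma)+\frac{4\pi}{|D|}\,[\lambda(\Omega)-\lambda(D)].
\end{equation}
\item[$(iii)$] There is an absolute constant $\delta_0>0$ such that $(i)$ remains valid for $0\le\sigma\le(1+\delta_0)\Lambda(\Omega^*)$.
\end{enumerate}
\end{theorem}

We shall use the quantitative Faber--Krahn inequality of Brasco, De Philippis, and Velichkov \cite{BDV15}: There is an absolute constant $c_*>0$ such that, for all $\Omega$ as above,
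\begin{equation}\label{1.5}
|\Omega|\,[\lambda(\Omega)-\lambda(\Omega^*)]\ge c_*\mathcal A(\Omega)^2,\qquad
\mathcal A(\Omega):=\inf_{y\in\bbR^2}\frac{|\Omega\triangle(\Omega^*+y)|}{|\Omega|}.
\end{equation}
Together with \eqref{1.4}, it yields a stability estimate that is uniform in the compression,
\[
|\Omega|^2\,[\Gamma(\Omega,\sigma)-\Gamma(\Omega^*,\sigma)]\ge4\pi c_*\mathcal A(\Omega)^2,\qquad 0\le\sigma\le\Lambda(\Omega^*).
\]

To prove \eqref{1.4}, we associate with a plate deflection $\psi$ a membrane deflection $w$, which is a homogeneous function of $|\psi|$ and $|\nabla\psi|$. The two energies are then compared pointwise, modulo two divergence terms. This calibration framework is due to Tang and Zhang and was developed in \cite{DSZ26a}, in both cases for the buckling problem. A sharp comparison with $\lambda(\Omega)$ for the uncompressed plate in dimensions four and five appears in \cite{DSZ26b}.

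Two further points arise under compression. First, the calibration is discontinuous across the nodal set of $\psi$, and the resulting flux has the favorable sign precisely up to the buckling load. Second, the comparison requires a sign condition on a one-parameter family of Bessel expressions, and this condition degenerates at the boundary of the disk. In Sections \ref{s2} and \ref{s3} we derive it for the whole family from one bound on Taylor coefficients, with only a few tabulated Bessel values as numerical input. Parts $(i)$ and $(ii)$ are proved in Section \ref{s4}. Part $(iii)$ is proved in Section \ref{s5} by a compactness argument, which needs no regularity of $\Omega$ but gives no value for $\delta_0$. The exact threshold remains unknown.

Regarding notation, all functions are real-valued, $\|\cdot\|$ is the $L^2$-norm, and elements of $H^2_0(\Omega)$ are extended by zero. They are continuous on $\bbR^2$ and satisfy $\|\Delta\psi\|=\|\nabla^2\psi\|$. We write $B_\rho$ for the open disk of radius $\rho$ about the origin, $B:=B_1$, and $j_0,j_1$ for the first positive zeros of the Bessel functions $J_0,J_1$. Thus $\lambda(B)=j_0^2$ and $\Lambda(B)=j_1^2$. Standard facts on Bessel functions are taken from \cite{Wa44}.

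\section{The Radial Mode of the Compressed Disk}\label{s2}

In this section we construct a radial eigenfunction of \eqref{1.2} on $B$ and estimate its Taylor coefficients at the boundary. Our standing assumption in Sections \ref{s2}--\ref{s4} is the following.

\begin{hypothesis}\label{h2.1}
Assume that $0\le\sigma\le j_1^2$.
\end{hypothesis}

Radial functions will be written in terms of $r=|x|$ or of $t=1-r^2$. Primes denote $t$-derivatives and subscripts denote $r$-derivatives. On radial functions,
\[
\Delta=4L,\qquad L:=(1-t)\partial_t^2-\partial_t .
\]
Let $z_1<z_2<\cdots$ be the zeros of the entire function $\cJ(z):=J_0(2\sqrt z)$, so that $z_1=j_0^2/4=1.4457\ldots$, and set
\begin{equation}\label{2.1}
\cC(z):=\frac{z}{\cJ(z)}\frac{d\cJ}{dz}(z)=\sum_{l\ge1}\frac{z}{z-z_l}.
\end{equation}
This function has negative derivative away from its poles, vanishes at $0$ and $j_1^2/4$, and tends to $+\infty$ as $z\downarrow z_1$. The intermediate value theorem therefore gives numbers $a,b,c$ with
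\begin{equation}\label{2.2}
z_1<a\le j_1^2/4,\qquad b=a-\sigma/4\in[0,a],\qquad c=\cC(a)=\cC(-b)\ge0 .
\end{equation}
Define $\Gamma_\sigma:=16ab$ and
\begin{equation}\label{2.3}
p(t):=-\frac{\cJ(a(1-t))}{\cJ(a)},\qquad q(t):=\frac{\cJ(-b(1-t))}{\cJ(-b)},\qquad u:=\frac{p+q}{a+b}.
\end{equation}
Then $Lp=-ap$, $Lq=bq$, and $u(0)=u'(0)=0$. Hence $U(r):=u(1-r^2)$ solves \eqref{1.2} on $B$ with $\Gamma=\Gamma_\sigma$.

Put $u_k:=u^{(k)}(0)$, $p_k:=p^{(k)}(0)$, and $q_k:=(-1)^kq^{(k)}(0)$. Explicitly,
\[
p_k=a^{k/2}J_k(2\sqrt a)/|J_0(2\sqrt a)|,\qquad q_k=b^{k/2}I_k(2\sqrt b)/I_0(2\sqrt b).
\]
In particular, $q_k\ge0$, and $p_k>0$ for $k\ge2$. One has $-p_0=q_0=1$, $p_1=q_1=c$, and
\begin{equation}\label{2.4}
p_{k+2}=(k+1)p_{k+1}-ap_k,\qquad q_{k+2}=bq_k-(k+1)q_{k+1}.
\end{equation}
Consequently, $p_2=a+c$, $q_2=b-c$, and
\begin{equation}\label{2.5}
u_2=1,\qquad \mu:=u_3=2-c,\qquad u_4=6-4c-a+b .
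\end{equation}

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. Then $2/3\le\mu\le2$ and
\begin{equation}\label{2.6}
0<u_{k+1}\le\frac{16}{3(k+1)}\,u_k,\qquad k\ge3 .
\end{equation}
\end{lemma}

\begin{proof}
One has
\[
\cC(2.56)=-1.6\,\frac{J_1(3.2)}{J_0(3.2)}=1.30\ldots,\qquad
\cC(-2.56)=1.6\,\frac{I_1(3.2)}{I_0(3.2)}=1.31\ldots .
\]
Since $b\le a$ and $\cC$ decreases, \eqref{2.2} forces $b<2.56$, and hence $c<4/3$. This gives the bounds on $\mu$. By \eqref{2.1}, $\cC(-b)/b$ decreases in $b>0$, so we also obtain
\begin{equation}\label{2.7}
b\le2c .
\end{equation}

For $k\ge2$, the ratios $\rho_k:=p_{k+1}/p_k$ are positive, tend to zero, and satisfy $\rho_k=a/(k+1-\rho_{k+1})$. As $a<4$, downward induction gives $\rho_k\le a/k<1$ for $k\ge4$. Thus $\rho_3\le a/3$ and $\rho_2\le3a/(9-a)$, and \eqref{2.4} yields
\[
\frac{ac}{a+c}=2-\rho_2\ge\frac{18-5a}{9-a}.
\]
We claim that $3a+2c\ge10$. Otherwise $a<10/3$, and the left-hand side is smaller than $a(10-3a)/(10-a)$. With $s:=a-2.6<1$, this gives
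\[
0>180-158a+42a^2-3a^3=0.392-0.44s+(18.6-3s)s^2,
\]
which is impossible. The claim, \eqref{2.5}, and \eqref{2.7} imply $u_4\le\frac43u_3$.

Finally, the numbers $\epsilon_k:=q_k/p_k$, $k\ge2$, are nonincreasing, because $q_{k+1}\le bq_k/(k+1)$ and $\rho_k\ge a/(k+1)$. Also $\epsilon_2<1$. Therefore
\[
u_k=p_k[1+(-1)^k\epsilon_k]/(a+b)>0,
\]
and for $k\ge4$,
\[
\frac{u_{k+1}}{u_k}\le\rho_k\frac{1+\epsilon_4}{1-\epsilon_3}
=\frac{\rho_k}{\rho_3}\,\frac{u_4}{u_3}
\le\frac43\cdot\frac{4-\rho_4}{k+1-\rho_{k+1}}\le\frac{16}{3(k+1)}.
\]
The last step uses $(k+1)\rho_4\ge a\ge4\rho_{k+1}$.
\end{proof}

The function $\tu(t):=2u(t)/t^2$ has the positive derivatives $\tu^{(k-2)}(0)=2u_k/[k(k-1)]$. By Lemma \ref{l2.2}, each of them is at most $2/3$ times the preceding one. Hence
\begin{equation}\label{2.8}
\tu\ge1+\mu t/3,\qquad \tfrac29\le\tu'\le\tfrac23\tu,\qquad 0\le\tu''\le\tfrac23\tu',\qquad t\in[0,1].
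\end{equation}

We also need the first Dirichlet eigenfunction of $B$, normalized by
\[
f(t):=\frac{2J_0(j_0r)}{j_0J_1(j_0)}=t+\frac{t^2}2+\frac{2-z_1}6\,t^3+\cdots .
\]
For $k\ge1$ its derivatives $f^{(k)}(0)=z_1^{(k-1)/2}J_k(j_0)/J_1(j_0)$ are positive. Moreover, $f(1)=1.6019\ldots$ and $f'(1)=z_1f(1)=2.3161\ldots$. Thus $\tf(t):=f(t)/t$ satisfies
\begin{equation}\label{2.9}
1\le\tf\le1+t/2+0.102\,t^2,\qquad 0<\tf-t\tf'\le1-0.092\,t^2,\qquad t\in[0,1].
\end{equation}

\section{The Coefficients of the Calibration}\label{s3}

This section has two parts. We first introduce the radial functions entering the calibration and record the identities they satisfy. We then prove the sign condition on which the paper rests.

\subsection{Definitions and Identities}
Set
\[
S:=-U_r=2ru',\qquad F:=2f,\qquad Z:=-(\Delta U+\sigma U)_r .
\]
The eigenvalue equations for $U$ and $F$ give
\begin{equation}\label{3.1}
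S_{rr}=Z-\sigma S-\frac{S_r}r+\frac S{r^2},\qquad (rZ)_r=-\Gamma_\sigma rU,\qquad (rF_r)_r=-j_0^2rF .
\end{equation}
Next, define
\begin{align}
A&:=r\big(S_r^2-S^2/r^2+\sigma S^2+\Gamma_\sigma U^2-2SZ-F_r^2-j_0^2F^2\big),\label{3.2}\\
E&:=r(FF_r-SS_r-UZ-A).\label{3.3}
\end{align}
Both $A/r$ and $E/r^2$ are entire functions of $r^2$. Differentiating with the help of \eqref{3.1}, one obtains successively
\begin{align}
A_r-A/r&=2\big(S^2/r^2-S_r^2+SZ+F_r^2\big),\label{3.4}\\
A_r&=S^2/r^2-S_r^2+\sigma S^2+\Gamma_\sigma U^2+F_r^2-j_0^2F^2,\label{3.5}\\
E_r&=-A-2S^2/r,\label{3.6}\\
r(E_r/r)_r&=2\big[(S_r-S/r)^2-SZ-F_r^2\big].\label{3.7}
\end{align}
Since $S_r=F_r=-4$ at $r=1$, the functions $A$, $E$, and $E_r$ vanish there. Writing $E=4e(t)$ and $Z=-8r\zeta(t)$, we conclude that
\begin{equation}\label{3.8}
\tfrac12e''=(1-t)(u'')^2-(f')^2+u'\zeta,\qquad e(0)=e'(0)=0 .
\end{equation}
Here $\zeta=(bp'-aq')/(a+b)$, so that $\zeta(0)=c$ and
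\begin{equation}\label{3.9}
(1-t)\zeta(t)=ab\int_t^1u(s)\,ds .
\end{equation}
In particular, $\zeta=c+ct+\cdots$ has nonnegative Taylor coefficients. By \eqref{2.5} and \eqref{3.8},
\begin{equation}\label{3.10}
e=\sum_{k\ge3}e_kt^k,\qquad 3e_3=1-c=\mu-1,\qquad 6e_4=u_4+\frac{c^2}2-3+z_1 .
\end{equation}

For $0<r<1$, introduce
\begin{equation}\label{3.11}
h:=\frac SU,\qquad g:=Uh_r=S_r+hS,\qquad
\kappa:=\frac{F_r+hF}g,\qquad \theta:=\frac{E_r+2hE}{2gS}.
\end{equation}
To express these functions in terms of $t$, put $m_1:=\tu'/\tu$, $m_2:=\tu''/\tu$, and
\begin{equation}\label{3.12}
P:=\frac{\tf-t\tf'+tm_1\tf}{\tu},\qquad
R:=1+\frac{t^2}{2-t}\Big[\frac{m_1}2+(1-t)(m_1^2-m_2)\Big].
\end{equation}
From $u'/u=2/t+m_1$ and $m_1'=m_2-m_1^2$ one finds
\begin{equation}\label{3.13}
g=2(2-t)\tu R,\qquad \kappa=\frac{2r}{2-t}\,\frac PR,\qquad
\theta=\frac{2(2e-\tau te')}{t^2(2-t)\tu^2R},\qquad \tau:=\frac1{2+tm_1}.
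\end{equation}
By convexity, $\tu\le1+t\tu'$. Thus \eqref{2.8} implies
\begin{equation}\label{3.14}
\tfrac16\le m_1\le\tfrac23,\qquad 0\le m_2\le\tfrac23m_1,\qquad\text{and hence}\quad R\ge1 .
\end{equation}
In particular $g>0$, also at $r=0$, and \eqref{3.11} is well defined.

\subsection{The Sign Condition}

\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.1}. Then $\kappa^2+\theta^2\le1$ for $0<r<1$.
\end{theorem}

The theorem follows from the next two lemmas, in which $\eta:=t/(2-t)$. For the buckling problem, this comparison function also appears in \cite{DSZ26a}.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h2.1}. Then $1-\kappa^2\ge\eta^2(3+t)^2/16$.
\end{lemma}

\begin{proof}
Since $\tu''$ is nonnegative and increasing,
\[
0\le1-\tu+t\tu'=\int_0^ts\,\tu''(s)\,ds\le t^2\tu''/2 .
\]
Thus $1/\tu\ge1-tm_1$. Using also \eqref{2.9} and $\frac12+0.102t\le\tu/2$, we obtain
\begin{align*}
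P-1&=\frac{\tf-t\tf'-\tu+t\tu'}{\tu}+tm_1\frac{\tf-\tu}{\tu}\\
&\le t^2\Big[\frac{m_2}2-0.092(1-tm_1)+m_1\Big(\frac12-m_1+\frac{tm_2}2\Big)\Big].
\end{align*}
On the other hand, \eqref{3.14} and $(2-t)^{-1}\ge\frac12+\frac t4$ give
\[
R-1\ge t^2\Big[m_1^2-\frac23m_1+m_1\Big(\frac76-m_1\Big)\Big(\frac12+\frac t4\Big)\Big].
\]
Subtracting, and using $m_2\le\frac23m_1$ once more,
\[
\frac{P-R}{t^2}+0.092\le m_1\Big[\frac{11}{12}-\Big(\frac7{24}-0.092\Big)t\Big]-m_1^2\Big[\frac32-\frac{7t}{12}\Big].
\]
The right-hand side is affine in $t$. Its maximum over $m_1\in\bbR$ is less than $0.141$ both for $t=0$ and for $t=1$. Since $P>0$ and $R\ge1$, it follows that $0<P/R\le1+t^2/20$, and so $(P/R)^2\le1+7t^2/64$. As $4r^2/(2-t)^2=1-\eta^2$, we conclude that
\[
1-\kappa^2\ge\eta^2-\frac{4(1-t)}{(2-t)^2}\cdot\frac{7t^2}{64}
=\eta^2\,\frac{9+7t}{16}\ge\eta^2\,\frac{(3+t)^2}{16}.\qedhere
\]
\end{proof}

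\begin{lemma}\label{l3.3}
Assume Hypothesis \ref{h2.1}. Then $|\theta|\le\eta(3+t)/4$.
\end{lemma}

\begin{proof}
By \eqref{2.8}, \eqref{3.13}, and \eqref{3.14}, it suffices to show that
\begin{equation}\label{3.15}
t^{-3}|2e-\tau te'|\le\frac{3+t}8\Big(1+\frac{\mu t}3\Big)^2 .
\end{equation}
For a power series $v$, let $T[v]$ be the sum of the absolute values of its coefficients of degree at least three. We estimate $T$ for the three terms in \eqref{3.8}.

Write $u''=\sum_{j\ge0}d_jt^j$. Then $d_0=1$, $d_1=\mu$, all $d_j$ are positive, and by \eqref{2.6},
\begin{equation}\label{3.16}
d_2\le\tfrac23\mu,\qquad d_3\le\tfrac{16}{45}d_2,\qquad d_{j+1}\le\tfrac29d_j\ \ (j\ge3),\qquad \sum_{j\ge3}d_j\le\tfrac{16}{35}d_2 .
\end{equation}
The coefficient of $t^3$ in $(1-t)(u'')^2$ is
\[
2d_3+2(\mu-1)d_2-\mu^2\le\tfrac43\mu\big(\mu-\tfrac{29}{45}\big)-\mu^2<0 .
\]
For $j\ge4$, the coefficient of $t^j$ is at most
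\[
d_j+(\mu-1)d_{j-1}-\tfrac\mu3d_{j-2}\le\big(\tfrac\mu{16}-\tfrac79\big)d_{j-1}<0 .
\]
The sum defining $T$ therefore telescopes, and
\[
T[(1-t)(u'')^2]=\mu^2+2d_2\le\mu^2+\tfrac43\mu .
\]
For the second term, $T[(f')^2]=f'(1)^2-6+z_1<0.82$. For the third term, \eqref{3.16} gives $u'(1)\le1+0.8\mu$ and
\[
u(1)-3\int_0^1u\,dt=\sum_{j\ge1}\frac{jd_j}{(j+1)(j+2)(j+3)}\le0.0716\,\mu .
\]
Since $\int_0^1u\,dt\ge1/6$, and $c=ab\int_0^1u\,dt$ by \eqref{3.9}, it follows that $\zeta(1)=ab\,u(1)\le c(3+0.43\mu)$. Hence
\[
T[u'\zeta]=u'(1)\zeta(1)-c(2+\mu/2)\le(2-\mu)(1+2.33\mu+0.344\mu^2).
\]
Adding the three bounds,
\begin{equation}\label{3.17}
T[e''/2]\le2.82+5\mu-0.64\mu^2 .
\end{equation}

Now $2e-\tau te'=\sum_{k\ge3}(2-\tau k)e_kt^k$. By \eqref{3.14}, $\frac38\le\tau\le\frac12$ and $\frac12-\tau\le t/6$. For $k\ge5$ this gives
\[
\frac{2|2-\tau k|}{k(k-1)}\le\frac{k-4}{k(k-1)}\le\frac1{14}.
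\]
Moreover, \eqref{3.10} and $0<u_4\le\frac43\mu$ imply $|e_4|\le0.26$. Consequently,
\begin{align*}
t^{-3}|2e-\tau te'|&\le\frac{|\mu-1|}6(1+t)+\Big(0.174+\frac{T[e''/2]}{14}\Big)t^2\\
&\le\frac{|\mu-1|}6(1+t)+(0.376+0.358\mu-0.045\mu^2)\,t^2 .
\end{align*}
After subtracting $|\mu-1|(1+t)/6$, the right-hand side of \eqref{3.15} is still a polynomial in $t$ with positive coefficients. On $[0,1]$ it is at least $t^2$ times the sum of its first three coefficients. It thus remains to check that
\[
\frac12+\frac{\mu-|\mu-1|}3+\frac{\mu^2}{24}-(0.376+0.358\mu-0.045\mu^2)\ge0 .
\]
For $2/3\le\mu\le1$, the left-hand side is at least $-0.21+0.308\mu+0.086\mu^2>0$. For $1\le\mu\le2$, it is at least $0.457-0.358\mu+0.086\mu^2$, a quadratic without real zeros. This proves \eqref{3.15}.
\end{proof}

\section{Comparison with the Dirichlet Laplacian}\label{s4}

We now pass from plate deflections to membrane deflections. Abbreviate
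\[
\cL_\sigma(\psi):=|\nabla^2\psi|^2-\sigma|\nabla\psi|^2-\Gamma_\sigma\psi^2 .
\]
The function $h$ in \eqref{3.11} is odd in $r$, satisfies $h_r=g/U>0$ on $[0,1)$, and tends to infinity as $r\uparrow1$. Hence $\omega\mapsto h(|\omega|)\omega/|\omega|$ is a diffeomorphism of $B$ onto $\bbR^2$. Wherever a smooth function $\psi$ is positive, the relations
\begin{equation}\label{4.1}
\psi=MU(r),\qquad \nabla\psi=-M\,\frac{S(r)}r\,\omega,\qquad r=|\omega|,
\end{equation}
therefore define smooth functions $M>0$ and $\omega\in B$. Until the end of the proof of Theorem \ref{t4.2}, $r$ and $t=1-r^2$ denote these functions of $x$. Set
\begin{equation}\label{4.2}
w:=MF(r),\qquad
\cX:=M^2\frac{A(r)}r\,\omega+\frac{E(r)}{S(r)^2}\big(\Delta\psi\,\nabla\psi-\nabla^2\psi\,\nabla\psi\big).
\end{equation}
Both are smooth functions of $(\psi,\nabla\psi,\nabla^2\psi)$ for $\psi>0$, including where $\nabla\psi=0$.

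\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h2.1} and let $\psi$ be smooth. Then
\begin{equation}\label{4.3}
|\nabla w|^2-j_0^2w^2\le\cL_\sigma(\psi)+\dv\cX\quad\text{on }\{\psi>0\}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider points where $\nabla\psi\ne0$. At a critical point one can apply the result to $\psi+\varepsilon x_1$ and let $\varepsilon\to0$.

Let $\nu:=\omega/r=-\nabla\psi/|\nabla\psi|$. In the orthonormal frame $(\nu,\nu^\perp)$, write
\[
\nabla^2\psi=-M\begin{pmatrix}S_r+X&W\\ W&S/r+Y\end{pmatrix},\qquad V:=X\nu+W\nu^\perp .
\]
Differentiating $\psi=MU$ and $|\nabla\psi|=MS$ gives
\[
U\nabla M-MS\nabla r=-MS\nu,\qquad S\nabla M+MS_r\nabla r=M(S_r\nu+V).
\]
Thus $\nabla r=\nu+V/g$ and $\nabla M=MhV/g$. By \eqref{3.11},
\begin{gather*}
\nabla w=M(F_r\nu+\kappa V),\qquad \nabla(M^2E)=M^2(E_r\nu+2\theta SV),\\
\nabla(M^2A)=M^2\big[A_r\nu+(A_r+2hA)V/g\big].
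\end{gather*}
Moreover, $\dv\nu=1/r+Y/S$, and $\cX=M^2(A\nu+EK)$, where
\[
K:=(\dv\nu)\nu-(\nu\cdot\nabla)\nu=(1/r+Y/S)\nu-(W/S)\nu^\perp .
\]
Locally, $K$ is the rotated gradient of the polar angle of $\nu$, so $\dv K=0$. The right-hand side of \eqref{4.3} minus the left-hand side is therefore $M^2$ times
\begin{align*}
&(S_r+X)^2+(S/r+Y)^2+2W^2-\sigma S^2-\Gamma_\sigma U^2-(F_r+\kappa X)^2-\kappa^2W^2+j_0^2F^2\\
&\quad+A_r+(A_r+2hA)X/g+(A+E_r+2\theta SX)(1/r+Y/S)-2\theta W^2 .
\end{align*}
Regard this as a polynomial in $X,Y,W$. Its constant term vanishes by \eqref{3.5} and \eqref{3.6}, and the coefficient of $Y$ vanishes by \eqref{3.6}. By \eqref{3.3}, \eqref{3.4}, and \eqref{3.6}, the coefficient of $X$, multiplied by $g$, equals
\[
\big(2S_r^2-2F_r^2+A_r+E_r/r\big)+2h\big(SS_r-FF_r+A+E/r\big)=2SZ-2hUZ=0 .
\]
The remaining terms are
\[
(\theta X+Y)^2+(1-\theta)^2W^2+(1-\kappa^2-\theta^2)(X^2+W^2),
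\]
and this is nonnegative by Theorem \ref{t3.1}.
\end{proof}

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h2.1}, let $\Omega\subset\bbR^2$ be open, and let $\psi\in C_0^\infty(\Omega)$. Then there is a Lipschitz function $w$ with compact support in $\Omega$ such that $w\ge2|\psi|$ and
\begin{equation}\label{4.4}
\int_\Omega\cL_\sigma(\psi)\,dx\ge\int_\Omega\big(|\nabla w|^2-j_0^2w^2\big)\,dx .
\end{equation}
\end{theorem}

\begin{proof}
Define $\mathcal F$ on $(0,\infty)\times[0,\infty)$ by $\mathcal F(MU,MS):=MF$. Its partial derivatives are $(F-\kappa S)/U$ and $\kappa$. They are bounded, because as $t\downarrow0$ both $F$ and $S$ equal $2t+O(t^2)$, while $\kappa=1+O(t)$ and $U\ge t^2/2$. Hence $\mathcal F$ extends to a Lipschitz function on the closed quadrant, with $\mathcal F(0,0)=0$.

Put $w:=\mathcal F(|\psi|,|\nabla\psi|)$. This function is Lipschitz, has compact support in $\Omega$, and agrees with \eqref{4.2} where $\psi>0$. By \eqref{2.8}, $F/U=4\tf/(t\tu)\ge4\exp(-2/3)>2$, so $w\ge2|\psi|$.

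Next we estimate the flux of $\cX$ near the nodal set. Below, $C$ may depend on $\psi$ and $\sigma$. On $\{\psi>0\}$, \eqref{4.1} gives $Mt\le C$ and $Mt^2\le2\psi$. By \eqref{3.6} and \eqref{3.10}, $|E|\le Ct^3$ and
\begin{equation}\label{4.5}
SA=16r^2u'\big[e'-(u')^2\big]=-16c\,t^3+O(t^4)\le Ct^4,
\end{equation}
where we used $c\ge0$. Since $\nabla^2\psi$ is bounded, it follows that
\[
\cX\cdot\nabla\psi\ge-M^3SA-CM^2|E|\ge-C(M^3t^4+M^2t^3)\ge-C\psi .
\]
The cutoff $\chi_\varepsilon:=\min\{(\psi/\varepsilon-1)_+,1\}$ has compact support in $\{\psi>0\}$, and
\[
\int\chi_\varepsilon\dv\cX\,dx=-\frac1\varepsilon\int_{\{\varepsilon<\psi<2\varepsilon\}}\cX\cdot\nabla\psi\,dx\le C\,|\{0<\psi<2\varepsilon\}| .
\]
The last quantity tends to zero with $\varepsilon$. Multiplying \eqref{4.3} by $\chi_\varepsilon$ and integrating, we obtain \eqref{4.4} with $\Omega$ replaced by $\{\psi>0\}$. The same argument applies to $-\psi$. On $\{\psi=0\}$, the functions $\nabla\psi$, $\nabla^2\psi$, $w$, and $\nabla w$ vanish almost everywhere. Adding the contributions proves \eqref{4.4}.
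\end{proof}

By density, Theorem \ref{t4.2} shows that whenever $\lambda(\Omega)\ge j_0^2$,
\begin{equation}\label{4.6}
\int_\Omega\cL_\sigma(\psi)\,dx\ge4[\lambda(\Omega)-j_0^2]\,\|\psi\|^2,\qquad\psi\in H^2_0(\Omega).
\end{equation}
Since $\int_B\cL_\sigma(U)\,dx=0$, this implies $\Gamma(B,\sigma)=\Gamma_\sigma$. We record the case of equality on the disk in a form that will also serve in Section \ref{s5}.

\begin{corollary}\label{c4.3}
Assume Hypothesis \ref{h2.1}. Suppose that $v\in H^2(B)\cap H^1_0(B)$ satisfies
\[
\int_{\partial B}v_r\,ds=0,\qquad \|\Delta v\|^2-\sigma\|\nabla v\|^2-\Gamma_\sigma\|v\|^2\le0 .
\]
Then $v\in\operatorname{span}\{U,\partial_1U,\partial_2U\}$. If in addition $v\in H^2_0(B)$, then $v$ is a multiple of $U$.
\end{corollary}

\begin{proof}
The quadratic form splits into the contributions of the radial average $v_0$ of $v$ and of $v_1:=v-v_0$. One has $v_0\in H^2_0(B)$, so its contribution is nonnegative by \eqref{4.6}. The expansion of $v_1$ in Dirichlet eigenfunctions involves only eigenvalues $\lambda\ge j_1^2\ge4a$, which enter the form with the weights $(\lambda-4a)(\lambda+4b)\ge0$. Thus both contributions vanish.

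It follows that $v_0$ is a smooth radial solution of \eqref{1.2}, hence a combination of $p$ and $q$. As it vanishes on $\partial B$, it is a multiple of $U$. Furthermore, $v_1=0$ unless $4a=j_1^2$. In that case $b=0$, and $v_1$ lies in the second Dirichlet eigenspace, which is spanned by $\partial_1U$ and $\partial_2U$. No nonzero element of this space belongs to $H^2_0(B)$, because $U_{rr}(1)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.1}\,$(i)$, $(ii)$]
For $D=B$, \eqref{1.4} follows from \eqref{4.6}, and the general case follows by scaling. The choice $D=\Omega^*$ is admissible by \eqref{1.5}, and gives \eqref{1.3}.

Suppose that equality holds in \eqref{1.3}, with $|\Omega|=\pi$. By \eqref{1.4} and \eqref{1.5}, after a translation $|\Omega\triangle B|=0$. As $\Omega$ is open, $\Omega\subseteq B$. A minimizer in \eqref{1.1} is then a nonzero multiple of $U$ on $B$, by Corollary \ref{c4.3}. It vanishes outside $\Omega$, whereas $U>0$ in $B$. Hence $\Omega=B$.
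\end{proof}

\section{Compression Beyond the Buckling Load}\label{s5}

For $\sigma$ slightly larger than $j_1^2$, the constant $c$ is negative and the inequality in \eqref{4.5} fails. We treat this range by linearizing around the disk. The quadratic form that emerges is the second variation of the buckling load, known from the argument of Willms and Weinberger (cf.\ \cite{KW14}).

By the implicit function theorem, the equation $\cC(a)=\cC(-b)$, with $b=a-\sigma/4$, has a solution $(a,b)$ near $(j_1^2/4,0)$ that depends smoothly on $\sigma$ near $j_1^2$. For $\sigma>j_1^2$ one has $b<0$. We keep the definitions of $u$, $\Gamma_\sigma$, and $\cL_\sigma$, so that now $\Gamma_\sigma<0$, and set
\[
U_\sigma(x):=\tfrac14u(1-|x|^2),\quad x\in\bbR^2,\qquad U_*:=U_{j_1^2}.
\]
The function $U_\sigma$ solves the differential equation in \eqref{1.2} on all of $\bbR^2$. It is positive in $B$, and on $\partial B$ it satisfies $U_\sigma=(U_\sigma)_r=0$ and $(U_\sigma)_{rr}=1$. Since $J_0$ and its derivatives vanish at infinity, $U_\sigma$ and its derivatives are bounded on $\bbR^2$, uniformly in $\sigma$, and $\nabla^2U_\sigma\to\nabla^2U_*$ uniformly on $\bbR^2$ as $\sigma\downarrow j_1^2$.

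Because $\int_B\cL_\sigma(U_\sigma)\,dx=0$, part $(iii)$ of Theorem \ref{t1.1} follows by scaling from the next result.

\begin{theorem}\label{t5.1}
There exists $\sigma_*>j_1^2$ with the following property. Suppose that $j_1^2<\sigma\le\sigma_*$, that $\Omega\subset\bbR^2$ is open with $|\Omega|=\pi$, and that $0\ne\psi\in H^2_0(\Omega)$ satisfies $\int_\Omega\cL_\sigma(\psi)\,dx\le0$. Then, after a translation, $\Omega=B$ and $\psi$ is a multiple of $U_\sigma$ on $B$.
\end{theorem}

\begin{proof}
Suppose that $(\sigma_k,\Omega_k,\psi_k)$ is a sequence of counterexamples with $\sigma_k\downarrow j_1^2$. We omit the index $k$ and pass to subsequences without comment.

\smallskip\noindent
\emph{Step 1: Convergence to the disk.}
Normalize $\|\nabla\psi\|=\|\nabla U_*\|_{L^2(B)}$. As $\Gamma_\sigma<0$, one has $\|\Delta\psi\|^2\le\sigma\|\nabla\psi\|^2$. Hence $\psi$ is bounded in $H^2(\bbR^2)$, and $\|\psi\|^2\ge\|\nabla\psi\|^2/\sigma$. Inequality \eqref{4.6} at the buckling load gives $\lambda(\Omega)\to j_0^2$. By \eqref{1.5}, after translations $|\Omega\triangle B|\to0$.

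Consequently $\psi$ converges, weakly in $H^2(\bbR^2)$ and strongly in $H^1(\bbR^2)$, to an element of $H^2_0(B)$. By Corollary \ref{c4.3} the limit is, up to sign, $\psi_*:=U_*1_B$, and we choose the positive sign. Then $\|\Delta\psi\|\to\|\Delta\psi_*\|$, so the convergence is strong in $H^2(\bbR^2)$.

Now minimize $\|s\nabla\psi(\cdot+y)-\nabla U_\sigma\|_{L^2(B)}$ over $|s-1|\le1/2$ and $|y|\le1$. Any limit point of the minimizers satisfies $s\nabla\psi_*(\cdot+y)=\nabla U_*$ in $B$, and hence equals $(1,0)$. Replace $\psi$ by $s\psi(\cdot+y)$ and translate $\Omega$ accordingly. All the convergence statements persist, and $\Phi:=\nabla(\psi-U_\sigma)$ satisfies
\begin{equation}\label{5.1}
\int_B\Phi\cdot\nabla\psi\,dx=\int_B\Phi\cdot\nabla\partial_i\psi\,dx=0,\qquad i=1,2 .
\end{equation}
Since $\psi\to\psi_*$ uniformly, every $B_\rho$ with $\rho<1$ is eventually contained in $\Omega$.

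Put $d(x):=\min\{||x|-1|,1\}$ and
\[
\varepsilon^2:=\int_\Omega|\nabla\Phi|^2dx+\int_B|\Phi|^2dx+\int_{\Omega\triangle B}d\,dx .
\]
Then $\varepsilon\to0$. Also $\varepsilon>0$, since otherwise $\Omega\subseteq B$ and $\psi=U_\sigma$ on $B$, whence $\Omega=B$. We may assume that $\Phi/\varepsilon\to\nabla v$ weakly in $L^2(B)$ and weakly in $H^1(B_\rho)$ for each $\rho<1$, where $v\in H^2(B)$ and $\|\nabla v\|_{H^1(B)}\le1$.

Fix a small $\delta>0$, and let $\rho:=1-\delta$ and $N:=B_{1+\delta}\setminus B_\rho$. Below, $k$ is large depending on $\delta$, and $C$ is independent of $k$ and $\delta$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$ with $\delta$ fixed.

\smallskip\noindent
\emph{Step 2: The exterior region.}
Let $G:=\{|x|>1+\delta/2\}$. Then $|\Omega\cap G|=O(\varepsilon^2)$, and therefore $\|\nabla^2\psi\|_{L^2(G)}=O(\varepsilon)$. The H\"older and Sobolev inequalities give
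\[
\|\nabla\psi\|^2_{L^2(G)}\le|\Omega\cap G|^{1/2}\|\nabla\psi\|^2_{L^4(G)}\le O(\varepsilon)\,\|\nabla\psi\|^2_{H^1(G)} .
\]
Thus $\|\nabla\psi\|^2_{L^2(G)}=O(\varepsilon^3)$. By the Cauchy--Schwarz inequality and the multiplicative trace inequality,
\begin{equation}\label{5.2}
\int_G\big(|\nabla\psi|^2+|\nabla\psi|\big)dx+\int_{\partial B_{1+\delta}}|\nabla\psi|^2ds=o(\varepsilon^2).
\end{equation}

\smallskip\noindent
\emph{Step 3: The boundary layer.}
For $\omega\in\partial B$, let $I:=\{r\in(\rho,1+\delta)\,|\,r\omega\in\Omega\}$ and
\[
\ell_-:=|(\rho,1)\setminus I|,\quad \ell_+:=|I\cap(1,1+\delta)|,\quad \ell:=\ell_+-\ell_-,\quad \gamma:=\int_I|\Phi_r(r\omega)|\,dr .
\]
Write $\|\cdot\|_\partial$ for the norm in $L^2(\partial B)$, and $\Phi_\rho(\omega):=\Phi(\rho\omega)$. On each ray, the integral of $|r-1|$ over $I\triangle(\rho,1)$ is at least $(\ell_+^2+\ell_-^2)/2$. Hence
\begin{equation}\label{5.3}
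\|\ell\|_\partial^2\le\|\ell_+\|_\partial^2+\|\ell_-\|_\partial^2\le\frac2\rho\int_{(\Omega\triangle B)\cap N}d\,dx\le C\varepsilon^2,\qquad
\|\gamma\|_\partial\le C\delta^{1/2}\varepsilon .
\end{equation}
By compactness of the trace, $\Phi_\rho/\varepsilon\to\nabla v(\rho\,\cdot)$ in $L^2(\partial B)$. In particular, $\|\Phi_\rho\|_\partial\le C\varepsilon$.

Since $\nabla^2\psi=0$ almost everywhere outside $\Omega$, for almost every $\omega$ and all $s\in[\rho,1+\delta]$ one has
\begin{equation}\label{5.4}
\Phi(s\omega)=\Phi_\rho(\omega)+\int_{I\cap(\rho,s)}\Phi_r\,dr-\omega\int_{(\rho,s)\setminus I}(U_\sigma)_{rr}\,dr .
\end{equation}
Thus $|\Phi(s\omega)|\le|\Phi_\rho|+\gamma+C\ell_-+C(s-1)_+$, and so
\begin{equation}\label{5.5}
\int_{(\Omega\cup B)\cap N}|\Phi|^2dx\le C\delta\varepsilon^2 .
\end{equation}
Now take $s=1+\delta$ in \eqref{5.4} and add $\nabla U_\sigma(s\omega)=\omega\int_1^s(U_\sigma)_{rr}\,dr$ to both sides. As $|(U_\sigma)_{rr}-1|\le C\delta$ on $N$, \eqref{5.2} and \eqref{5.3} yield the first of the relations
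\begin{equation}\label{5.6}
\|\Phi_\rho+\ell\,\omega\|_\partial\le C\delta^{1/2}\varepsilon,\qquad \int_{\partial B}\ell\,ds=O(\varepsilon^2).
\end{equation}
The second follows by writing $|\Omega|=|B|$ in polar coordinates.

\smallskip\noindent
\emph{Step 4: The energy.}
Set $H:=1-\cL_\sigma(U_\sigma)$. Testing the equation for $U_\sigma$ with $\psi$, and using $\int_B\cL_\sigma(U_\sigma)\,dx=0$ and $|\Omega|=|B|$, we find
\begin{equation}\label{5.7}
0\ge\int_\Omega\cL_\sigma(\psi)\,dx=\int_\Omega\cL_\sigma(\psi-U_\sigma)\,dx+\int_{\Omega\setminus B}H\,dx-\int_{B\setminus\Omega}H\,dx .
\end{equation}
On $\partial B$ one has $H=0$ and $H_r=-2(U_\sigma)_{rrr}\to2$, because $(\Delta U_*)_r=0$ there. Hence on $N$ the function $H$ has the sign of $|x|-1$, and $|H|\ge(2-C\delta)d$.

At the buckling load $Z=0$, and \eqref{3.1} gives
\[
\big(|\nabla^2U_*|^2+j_1^2|\nabla U_*|^2\big)_r=-\frac2r\big[(U_*)_{rr}-(U_*)_r/r\big]^2\le0 .
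\]
The function being differentiated has value $1$ and derivative $-2$ at $r=1$. Therefore $1-|\nabla^2U_*|^2\ge2c_0d$ outside $B$, with an absolute constant $c_0>0$. Since $\Gamma_\sigma\uparrow0$, it follows that outside $B_{1+\delta}$,
\[
\cL_\sigma(\psi-U_\sigma)+H\ge|\nabla\Phi|^2+c_0d-C\big(|\nabla\psi|^2+|\nabla\psi|\big).
\]
Inside $B_{1+\delta}$ we use $\cL_\sigma(\psi-U_\sigma)\ge|\nabla\Phi|^2-\sigma|\Phi|^2$. Inserting these bounds, \eqref{5.2}, and \eqref{5.5} into \eqref{5.7}, we arrive at
\begin{equation}\label{5.8}
\begin{split}
&\int_\Omega|\nabla\Phi|^2dx+(2-C\delta)\int_{(\Omega\triangle B)\cap N}d\,dx+c_0\int_{\Omega\setminus B_{1+\delta}}d\,dx\\
&\qquad\le\sigma\int_{B_\rho}|\Phi|^2dx+C\delta\varepsilon^2 .
\end{split}
\end{equation}

\smallskip\noindent
\emph{Step 5: Passage to the limit.}
Divide \eqref{5.6} by $\varepsilon$ and \eqref{5.8} by $\varepsilon^2$. Let first $k\to\infty$ and then $\delta\downarrow0$. By \eqref{5.6}, the tangential part of $\nabla v$ vanishes on $\partial B$, and its normal part has mean zero. After subtracting a constant, $v\in H^2(B)\cap H^1_0(B)$. By \eqref{5.3}, \eqref{5.6}, and \eqref{5.8},
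\[
\int_B|\nabla^2v|^2dx+\int_{\partial B}v_r^2\,ds\le j_1^2\int_B|\nabla v|^2dx .
\]
For $v\in H^2(B)\cap H^1_0(B)$ the left-hand side equals $\|\Delta v\|^2$ (cf.\ \cite[Theorem 3.1.1.1]{Gr85}). Corollary \ref{c4.3} now gives $v\in\operatorname{span}\{U_*,\partial_1U_*,\partial_2U_*\}$. On the other hand, the limit of \eqref{5.1} shows that $\nabla v$ is orthogonal in $L^2(B)$ to the gradients of these three functions. Hence $v=0$.

It follows that $\int_{B_\rho}|\Phi|^2dx=o(\varepsilon^2)$ for each fixed $\delta$. Then \eqref{5.5} and \eqref{5.8} give $\varepsilon^2\le C\delta\varepsilon^2$ for large $k$, which is a contradiction when $\delta$ is small.
\end{proof}

\begin{remark}
When $\Gamma<0$, the equation in \eqref{1.2} can be written as $(\Delta+k^2)(\Delta+nk^2)\psi=0$. This is the interior transmission problem with constant refractive index $n$, and the range of Theorem \ref{t5.1} corresponds to large $n$. Shape optimization for transmission eigenvalues is the subject of the recent preprint \cite{TE26}. Part $(iii)$ of Theorem \ref{t1.1} may overlap with results obtained there, and we claim no priority for its interpretation in that setting.
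\end{remark}

\end{document}
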